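\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fD}{\mathfrak{D}}

\title{Regularizing weak decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that metric spaces of finite weak hyperbolic dimension have finite decomposition complexity, which answers a question of Nicas and Rosenthal. More generally, a space has regular finite decomposition complexity if it can be reduced to a bounded family by a bounded number of weak decompositions. It follows that spaces of decomposition complexity less than $\omega^2$, their quotients by finite groups, and their images under coarsely $n$-to-1 functions all have regular finite decomposition complexity.
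\end{abstract}

\maketitle

\section{Introduction}

This paper compares the weak and the strong form of finite decomposition complexity (FDC). Both are due to Guentner, Tessera, and Yu \cite{GTY1,GTY2}, and both ask for a way of cutting a metric space, in finitely many steps, into uniformly bounded pieces. In the strong form a step expresses each piece as a union of two $r$-disjoint families. In the weak form any number of families is allowed, provided that number is announced before $r$.

Question 2.2.6 of \cite{GTY2} asks whether the two forms agree. To our knowledge the only case settled so far is that of a single weak step: finite asymptotic dimension implies FDC \cite[Theorem 4.1]{GTY2}. Dydak and Virk \cite{DV} proved the analogous equivalence for straight FDC, where all scales are known from the start. Nicas and Rosenthal showed that two weak steps suffice for spaces of finite weak hyperbolic dimension, and they asked whether those spaces have FDC \cite[Section 5]{NR1}.

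We answer the question of Nicas and Rosenthal in the affirmative (Corollary \ref{CorHyp}). Our main result, Theorem \ref{ThmMain}, covers any bounded number of weak steps, needs no assumption of bounded geometry, and yields the regular FDC of Kasprowski, Nicas, and Rosenthal \cite{KNR}. It also shows that a quotient by a finite group has FDC whenever the original space has complexity less than $\omega^2$. The permanence of FDC under such quotients is left open in \cite{KNR}. We do not settle the remaining case of Question 2.2.6, in which the number of weak steps has no bound independent of the scales.

Our starting point is the method by which Dydak and Virk transfer decompositions along coarsely $n$-to-1 functions: fix the scales beforehand, push a cover forward, keep track only of its multiplicity, and turn multiplicity back into disjointness. In Section \ref{SecSums} we apply it to the map from the disjoint union of the pieces of a space onto the space itself. That map need not be coarsely finite-to-one, but we show that its multiplicity can be controlled off a set that has low dimension in each piece. In Section \ref{SecTame} we allow scales to vary from point to point, and in Section \ref{SecDepth} we combine the two tools.

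\section{Preliminaries}

Distances are allowed to be infinite, except in members of metric families. By $B(A,r)$ we mean the set of points at distance at most $r$ from some point of $A$. A family of sets is \textbf{$r$-disjoint} if points of different members are more than $r$ apart. An \textbf{$r$-chain} is a finite sequence whose consecutive terms are at most $r$ apart. Two points of $A$ lie in the same \textbf{$r$-component} of $A$ if an $r$-chain in $A$ joins them.

\begin{Definition}
A set is \textbf{$(r,D)$-small} if its $r$-components have diameter at most $D$, where $D<\infty$.
\end{Definition}

\begin{Observation}\label{ObsNbhd}
If $A$ is $(3r,D)$-small, then $B(A,r)$ is $(r,D+2r)$-small.
\end{Observation}

The next lemma is the saturated union argument of Bell and Dranishnikov \cite{BD}.

\begin{Lemma}\label{LemUnion}
Suppose $A_\ell$ is $(r_\ell,D_\ell)$-small, $D_\ell\ge r_\ell$, and $r_{\ell+1}\ge 6D_\ell$ for all $\ell$. Then $A_1\cup\dots\cup A_m$ is $(r_1,2D_m)$-small for each $m$.
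\end{Lemma}

\begin{proof}
Assume this for $m$ and consider an $r_1$-chain in $A_1\cup\dots\cup A_{m+1}$. Its segments that avoid $A_{m+1}$ have diameter at most $2D_m$. Hence its successive terms in $A_{m+1}$ are at most $2D_m+2r_1\le r_{m+1}$ apart, and they all lie in one $r_{m+1}$-component of $A_{m+1}$. The chain has diameter at most $D_{m+1}+2(2D_m+r_1)\le 2D_{m+1}$.
\end{proof}

We pass from multiplicity to disjointness by the following form of \cite[Lemma 2.7]{DV}.

\begin{Lemma}\label{LemMult}
Suppose a function $h$ on a metric space $X$ takes at most $k$ values on each set of diameter at most $2kr$. Then $X$ is a union of $k$ sets, each $r$-component of which lies in $B(F,kr)$ for some fiber $F$ of $h$.
\end{Lemma}

\begin{proof}
The sets $T_j(x)=h(B(x,jr))$, $0\le j\le k$, are nonempty, increase with $j$, and have at most $k$ elements. Therefore the sets $X_j=\{x\mid T_j(x)=T_{j+1}(x)\}$, $0\le j<k$, cover $X$. If $x,y\in X_j$ and $d(x,y)\le r$, then $T_j(x)\subset T_{j+1}(y)=T_j(y)$. By symmetry $T_j$ is constant on each $r$-component of $X_j$. Take for $F$ the fiber over any element of that constant value.
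\end{proof}

\section{Decomposition complexity}

A \textbf{metric family} is a set of metric spaces. It is \textbf{bounded} if the diameters of its members have a common bound. Maps of families are required to have control functions that do not depend on the member. A metric space is regarded as a family with one member.

\begin{Definition}[see \cite{GTY2}]
A metric family $\cX$ \textbf{decomposes with width $k$} over a class $\mathfrak C$ of families if for each $r>0$ there is $\cY\in\mathfrak C$ such that every member of $\cX$ is the union of $k$ subfamilies of $\cY$, each of them $r$-disjoint.

Let $\fD_0$ be the class of bounded families. For an ordinal $\alpha>0$ let $\fD_\alpha$ consist of the families that decompose with width $2$ over $\bigcup_{\beta<\alpha}\fD_\beta$. A family has \textbf{FDC} if it lies in some $\fD_\alpha$, and the least such $\alpha$ is its \textbf{complexity}. \textbf{Weak FDC} is defined in the same way, with any finite width allowed at each stage.
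\end{Definition}

We give a name to the finite stages of the weak hierarchy.

\begin{Definition}
A family has \textbf{depth} $0$ if it is bounded. It has depth at most $J+1$ if it decomposes, with some finite width, over the class of families of depth at most $J$.
\end{Definition}

Depth at most $1$ means finite asymptotic dimension. For depth $2$ the asymptotic dimension of the pieces may grow with $r$ arbitrarily fast.

\begin{Observation}\label{ObsDepth}
\begin{enumerate}
\item Depth does not increase if the members of a family are replaced by their subsets, or by their $s$-neighborhoods in larger spaces for a fixed $s$.
\item Families in $\fD_{\omega\cdot J+k}$, where $J$ and $k$ are finite, have depth at most $J+1$.
\end{enumerate}
\end{Observation}

\begin{proof}
For (1) use induction, and for neighborhoods start with a decomposition at scale $r+2s$. For (2) compose $k+1$ decompositions taken at the same scale. The result has width $2^{k+1}$, and its pieces form a family in $\bigcup_{\beta<\omega\cdot J}\fD_\beta$, or in $\fD_0$ if $J=0$. Now use induction on $J$.
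\end{proof}

\begin{Definition}[Kasprowski--Nicas--Rosenthal \cite{KNR}]
A family $\cX$ \textbf{regularly decomposes} over $\mathfrak C$ if it has a bornologous map to a family of finite asymptotic dimension such that the preimage of each bounded family of subsets lies in $\mathfrak C$. The families with \textbf{regular FDC} form the smallest class that contains $\fD_0$ and is closed under regular decomposition.
\end{Definition}

\begin{Theorem}[\cite{KNR}]\label{ThmKNR}
\begin{enumerate}
\item Finite asymptotic dimension implies regular FDC, and regular FDC implies FDC.
\item A family that coarsely embeds in a family with regular FDC has regular FDC. So does the union of two families with regular FDC.
\item Suppose $F\colon\cX\to\cY$ is bornologous, $\cY$ has regular FDC, and $F^{-1}(\mathcal B)$ has regular FDC for each bounded family $\mathcal B$ of subsets of members of $\cY$. Then $\cX$ has regular FDC.
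\end{enumerate}
\end{Theorem}

\section{Sums of partitions}\label{SecSums}

Given a partition $\cP$ of a metric space $(X,d)$, put $d_\cP(x,y)=d(x,y)$ if $x$ and $y$ lie in the same member of $\cP$, and $d_\cP(x,y)=\infty$ otherwise.

\begin{Definition}
A \textbf{sum} $\bN=\cP_1+\dots+\cP_m$ is a finite, possibly empty, list of partitions of $X$. Repetitions are recorded by coefficients. An \textbf{$\bN$-cover} of $A\subset X$ at scale $r$ with mesh $D$ is a cover of $A$ by sets $A_1,\dots,A_m$ such that $A_i$ is $(r,D)$-small for $d_{\cP_i}$. The sum $\bN$ is \textbf{full} if $X$ has an $\bN$-cover at every scale.
\end{Definition}

For example, $n\cP$ is full exactly when the family $\cP$ has asymptotic dimension less than $n$.

The simplest case of the next theorem says the following. If $X$ has finite asymptotic dimension and $\cP$ has asymptotic dimension less than $n$, then at every scale $X$ is covered by $n$ small sets together with two sets that are small in each member of $\cP$. For slices of a product, a splitting of this kind underlies Yamauchi's theorem in \cite{Yam}. Step 4 below is modeled on Freudenthal's theorem that a closed finite-to-one map can raise dimension only if its set of multiple points is large (see \cite{SV}).

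\begin{Theorem}\label{ThmReduction}
Suppose $\cP$ refines $\cQ$, $c\ge2$, and $n\ge1$. If $n\cP+\bN$ is full and $c\cP+t\cQ+\bN$ is full for some $t$, then $c\cP+n\cQ+\bN$ is full.
\end{Theorem}

\begin{proof}
There is nothing to prove if $n\le2$. By induction it suffices to assume that $c\cP+(t+1)\cQ+\bN$ is full, where $t\ge n\ge3$, and to find a $(c\cP+t\cQ+\bN)$-cover at a given scale $R$. Write $\rho=d_\cP$ and $\sigma=d_\cQ$. Then $\sigma\le\rho$, and a set that is $(r,D)$-small for $\sigma$ is $(r,D)$-small for $\rho$. Distances, diameters, and neighborhoods refer to $\sigma$ unless $\rho$ is mentioned.

\textbf{Step 1:} Choosing the scales. Put
$$r=2tR,\quad M=2t+2,\quad K=n(t+1)(M-1),\quad L=K+n(t+1).$$
Start with $r_1=(t+2)r$. For $\ell=1,\dots,L+2$ choose $D_\ell\ge r_\ell$ and a cover of $X$ as follows, and then put $r_{\ell+1}=MD_\ell$. For $\ell\ne L+1$ the cover is
$$X=V_\ell\cup W_\ell^0\cup\dots\cup W_\ell^t\cup Z_\ell.$$
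Here $V_\ell$ has a $c\cP$-cover and $Z_\ell$ has an $\bN$-cover, both at scale $r_\ell$ with mesh $D_\ell$, and each $N_\ell^a=B(W_\ell^a,r_\ell)$ is $(r_\ell,D_\ell)$-small. This is possible by Observation \ref{ObsNbhd}. For $\ell=L+1$ the cover is
$$X=Y_1\cup\dots\cup Y_n\cup Z_{L+1},$$
where $Z_{L+1}$ is as above and each $Y_i$ is $(r_{L+1},D_{L+1})$-small for $\rho$. As $M\ge6$, Lemma \ref{LemUnion} shows that $Z=\bigcup_\ell Z_\ell$ has an $\bN$-cover at scale $R$.

\textbf{Step 2:} Labeling. An $r_{L+1}$-component of $(Y_i,\rho)$ that meets $W_{L+2}^a$ is contained in $N_{L+2}^a$. Assign one such $a$ to each component for which there is one, and let $Y_{i,a}\subset N_{L+2}^a$ be the union of the components assigned $a$. Define $g_{i,a}\colon X\to\{0,\dots,M\}$ by
$$g_{i,a}(x)=\big\lfloor\min\{M,\ \rho(x,Y_{i,a})/r_L\}\big\rfloor.$$
Notice that $g_{i,a}=0$ on $Y_{i,a}$ and $g_{i,a}=M$ on $Y_{i,b}$ for $b\ne a$. Call two points \textbf{linked} if each of these $n(t+1)$ functions differs on them by at most $1$. Points at $\rho$-distance at most $r_L$ are linked.

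\textbf{Step 3:} General position. Match the indices $\ell\le K$ with the pairs $(g,v)$, where $g$ is one of the functions above and $1\le v\le M-1$. For such $\ell$ put
$$V'_\ell=\big(V_\ell\cap\{g<v\}\big)\cup\big((N_\ell^0\cup N_\ell^1)\cap\{g>v\}\big).$$
Match the indices $K<\ell\le L$ with the functions $g$, and for such $\ell$ put
$$V'_\ell=\big(V_\ell\cap\{g=M\}\big)\cup\bigcup_{a=0}^t\big(N_\ell^a\cap\{g=2a\}\big).$$
In both formulas points from different terms are not linked, so the terms are $r_\ell$-disjoint for $\rho$. Each term has a $c\cP$-cover at scale $r_\ell$ with mesh $D_\ell$, because $c\ge2$. Hence so does $V'_\ell$. By Lemma \ref{LemUnion} the set $V=V'_1\cup\dots\cup V'_L\cup V_{L+2}$ has a $c\cP$-cover at scale $R$. It remains to find a $t\cQ$-cover of $W=X\setminus(V\cup Z)$ at scale $R$.

Put
$$S=\bigcup_{a=2}^t\bigcup_{\ell\le K}W_\ell^a,\qquad F^a=\bigcup_{\ell\le K}N_\ell^a,\qquad F=F^2\cup\dots\cup F^t.$$
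Then $B(S,r_1)\subset F$, and each $F^a$ is $(r_1,2D_K)$-small by Lemma \ref{LemUnion}. We claim:
\begin{itemize}
\item[(a)] Points $x,y\in W\setminus S$ with $\sigma(x,y)\le r$ are linked.
\item[(b)] No $g_{i,a}$ takes all the values $0,\dots,M$ on a subset of $W$ of diameter at most $r_{K+1}$.
\end{itemize}
If (a) fails, we may assume $g(x)<v<g(y)$ for a pair $(g,v)$, with index $\ell\le K$. Since $x\notin V'_\ell$, we have $x\notin V_\ell$. Also $x\notin S\cup Z_\ell$, so $x\in W_\ell^0\cup W_\ell^1$. But then $y\in V'_\ell$, a contradiction.

For (b) let $\ell>K$ be the index of the function $g$, and suppose the subset contains a point $x$ with $g(x)=M$. Then $x\notin V_\ell\cup Z_\ell$, so $x\in W_\ell^a$ for some $a$. The subset lies in $N_\ell^a$ and misses $V'_\ell$, so $g$ omits the value $2a$ on it.

\textbf{Step 4:} Counting the multiplicity. For $x\in W$ choose $i=i(x)$ and $a$ with $x\in Y_{i,a}$. Put $p(x)=(i,a,C)$, where $C$ is the $r_{L+2}$-component of $N_{L+2}^a$ containing $x$. A \textbf{linked chain} is a finite sequence in $W$ whose consecutive terms are linked.
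\begin{itemize}
\item[(c)] If $x$ and $y$ are joined by a linked chain of diameter at most $r_{K+1}$ and $i(x)=i(y)$, then $p(x)=p(y)$.
\end{itemize}
Indeed, if the indices $a$ were different, then $g_{i,a}$ would take all values on the chain, contrary to (b). The components agree because $\sigma(x,y)\le r_{L+2}$.

For $x\in W\cap F$ choose $b(x)\in\{2,\dots,t\}$ with $x\in F^{b(x)}$. Let $q(x)$ be the pair consisting of $b(x)$ and the $r_1$-component of $F^{b(x)}$ containing $x$. Call two points equivalent if a linked chain inside one fiber of $q$ joins them. Pick a representative of each class, and let $x^*$ be the representative of the class of $x$. For $x\in W\setminus F$ put $x^*=x$. Call $x$ \textbf{inner} if $x\in F$ and $\sigma(x,S)\le b(x)r$. Define $h$ on $W$ by
$$h(x)=\begin{cases}q(x)&\text{if $x$ is inner,}\\ p(x^*)&\text{otherwise.}\end{cases}$$
The fibers of $h$ have diameter at most $D_{L+2}+4D_K$. By Lemma \ref{LemMult} it suffices to check that $h$ takes at most $t$ values on each $A\subset W$ of diameter at most $r$. Notice that $b(x)$ determines $q(x)$ for $x\in A\cap F$.

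If $A$ meets $S$, then all its points are inner and $h$ takes at most $t-1$ values. So assume $A\cap S=\emptyset$. By (a) any two points of $A$ are linked.

If $A$ has an inner point, then $A\subset B(S,r_1)\subset F$. Points of $A$ with the same $b(x)=b$ have the same $q(x)$ and the same $x^*$. They contribute one value of $h$, or two values if $\sigma(\cdot,S)$ is at most $br$ at one of them and exceeds $br$ at another. Since $\sigma(\cdot,S)$ varies by at most $r$ on $A$, the latter happens for at most one $b$. That gives at most $t$ values.

If $A$ has no inner point, then for $x,y\in A$ the points $x^*$ and $y^*$ are joined, through $x$ and $y$, by a linked chain of diameter at most $4D_K+r\le r_{K+1}$. By (c) the index $i(x^*)$ determines $h(x)$ on $A$. That gives at most $n\le t$ values.
\end{proof}

\section{Tame functions}\label{SecTame}

In this section $\cX$ is a family of metric spaces, each of finite diameter. No common bound is assumed. We let $(X,d)$ be their disjoint union, with infinite distance between different members, and we regard $\cX$ as a partition of $X$. All other partitions are refinements of $\cX$.

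\begin{Definition}
A decreasing sequence $(W_j)_{j\ge1}$ of subsets of $X$ is \textbf{negligible} if the spaces $(W_j,\min(d,j))$ form a family with regular FDC. A function $u\colon X\to[0,\infty)$ is \textbf{tame} if it is bounded on each member of $\cX$ and the sequence $(\{u>j\})_{j\ge1}$ is negligible.
\end{Definition}

Constants are tame, and so is any nonnegative function below a tame one.

\begin{Lemma}\label{LemNegligible}
Suppose $(W_j)$ is negligible. A decreasing sequence $(Z_j)$ is negligible in each of the following cases.
\begin{enumerate}
\item There is $r$ such that each $B(W_i,r)$ contains some $Z_j$.
\item For each $i$ the sequence $(Z_j\setminus W_i)_{j\ge1}$ is negligible.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose $i(j)\le j$ tending to infinity so that $Z_j\subset B(W_{i(j)},r)$ for large $j$. Moving points by at most $r$ gives maps $(Z_j,\min(d,j))\to(W_{i(j)},\min(d,i(j)))$. They form a coarse embedding of families, since $i(j)$ is below a given number for only finitely many $j$. The omitted spaces form a bounded family.

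(2) Define a $1$-Lipschitz function on $(Z_j,\min(d,j))$ by
$$f_j(x)=\min\Big\{j,\ \min_{i\ge1}\big(i+d(x,Z_j\setminus W_i)\big)\Big\}.$$
By Theorem \ref{ThmKNR}(3) it suffices to prove regular FDC, for each integer $R\ge1$, of the family of slabs
$$Z_{j,i}=\{x\in Z_j\mid i<f_j(x)\le i+R\},\qquad 0\le i<j,$$
with the metrics $\min(d,j)$. Fix an integer $I\ge0$. If $i\le I$ and $j>I+R$, then $Z_{j,i}\subset B(Z_j\setminus W_{I+R},I+R)$. So, by (1), the slabs with $i\le I$ form a family with regular FDC.

For $i\ge1$ we have $Z_{j,i}\subset W_i$, and the inclusion into $(W_i,\min(d,i))$ is $1$-Lipschitz. The preimage of a set of diameter at most $I$ either has diameter at most $I$ or lies in a slab with $i\le I$. Apply Theorem \ref{ThmKNR}(2) and (3).
\end{proof}

\begin{Corollary}\label{CorTame}
Suppose $u$ is tame and $v\colon X\to[0,\infty)$ is bounded on each member of $\cX$. Suppose that for each $i\ge1$ there are $C_i>0$ and a tame function $u_i$ with the following property: if $u(x)\le i$, then $v(x)\le C_i(u_i(y)+1)$ for some $y\in B(x,C_i)$. Then $v$ is tame.

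In particular, the maximum of two tame functions is tame. If $g\colon X\to\{1,2,\dots\}$ and $u_1,u_2,\dots$ are tame, then so is $x\mapsto u_{g(x)}(x)$.
\end{Corollary}

\begin{proof}
The set $\{v>j\}\setminus\{u>i\}$ lies in the $C_i$-neighborhood of $\{u_i>j/C_i-1\}$. Apply part (1) and then part (2) of Lemma \ref{LemNegligible}.
\end{proof}

\begin{Definition}
A symmetric and reflexive relation $E\subset X\times X$ is a \textbf{tame scale} if the function $u_E(x)=\sup\{d(x,y)\mid(x,y)\in E\}$ is finite and tame.
\end{Definition}

Each relation $\{d\le r\}$ is a tame scale, which we denote simply by $r$. Finite unions of tame scales are tame scales. So is $E\circ E$ if $E$ is a tame scale. Indeed, if $u_E(x)\le i$, then $u_{E\circ E}(x)\le u_E(y)+i+1$ for some $y\in B(x,i)$, and Corollary \ref{CorTame} applies.

\begin{Lemma}\label{LemFibers}
If $E$ is a tame scale, then the spaces $(A,\min(d,j))$ with $A\times A\subset E$ and $1\le j\le\infty$ form a family with regular FDC.
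\end{Lemma}

\begin{proof}
Let $D<\infty$ be the diameter of such a space, so that its metric is $\min(d,D)$. The spaces with $D<3$ form a bounded family. If $D\ge3$, put $i=\lfloor D/3\rfloor$. Then $u_E\ge D/2>i$ on $A$, and the inclusion into $(\{u_E>i\},\min(d,i))$ is $6$-bi-Lipschitz.
\end{proof}

A tame function may take very different values at nearby points. The next lemma replaces it by a larger one that behaves well.

\begin{Lemma}\label{LemShells}
Suppose $E$ is a tame scale and $u$ is a tame function. There is a tame function $g\colon X\to\{1,2,\dots\}$ with $g\ge u$, and there is a partition of $X$ into at most four sets, such that $g(x)=g(y)$ whenever $x$ and $y$ lie in the same set and $(x,y)\in E$.
\end{Lemma}

\begin{proof}
We may assume $u\ge u_E$. Choose a function $\tau_0\ge4u+4$ that is constant on each member of $\cX$, and put
$$\tau_{s+1}(x)=\min\Big\{\tfrac12\tau_s(x),\ \inf_{y\in X}\max\{d(x,y),\ \tau_s(x)-4u(y)\}\Big\}.$$
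By induction each $\tau_s$ is nonnegative and $1$-Lipschitz. Since $\tau_1\ge2$ and $\tau_{s+1}\le\tau_s/2$, there is a largest $s=s(x)\ge0$ with $\tau_{s+1}(x)>1$. Put
$$v(x)=\tau_{s(x)}(x),\quad w(x)=\tau_{s(x)+1}(x),\quad m(x)=\lceil\log_2v(x)\rceil,\quad g(x)=2^{m(x)}.$$
Then $v\ge2w>2$. Taking $y=x$ in the infimum shows that $v>4u$, so $g\ge u$.

If $\tau_{s+1}(x)\le i$, then $\tau_s(x)\le4u(y)+2i+1$ for some $y\in B(x,i+1)$. Use this with $s=s(x)+1$ and $i=1$. By Corollary \ref{CorTame} the function $w$ is tame. Now use it with $s=s(x)$ on the sets $\{w\le i\}$. By the same corollary $v$ is tame, and so is $g\le2v$. All three functions are bounded on members of $\cX$, as they do not exceed $2\tau_0$.

If $(x,y)\in E$, then $d(x,y)\le u(x)<v(x)/4$. Hence
$$\tau_{s(x)}(y)>\tfrac34v(x)>1,$$
and so $s(y)\ge s(x)-1$. By symmetry $|s(x)-s(y)|\le1$. If $s(x)=s(y)$, the same inequality gives $v(y)>\frac34v(x)$, and by symmetry $|m(x)-m(y)|\le1$. Partition $X$ according to the parities of $s(x)$ and $m(x)$.
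\end{proof}

We now carry the notions of Section \ref{SecSums} over to tame scales. An \textbf{$E$-chain} is a finite sequence whose consecutive terms are $E$-related.

\begin{Definition}
Let $\bN=\cP_1+\dots+\cP_m$. A \textbf{tame $\bN$-cover} of $A$ at a tame scale $E$ is a cover of $A$ by sets $A_1,\dots,A_m$ for which there is a tame scale $E'$, called a \textbf{mesh}, with the following property: the ends of every $E$-chain in $A_i\cap P$, where $P\in\cP_i$, are $E'$-related. The sum $\bN$ is \textbf{tamely full} if $X$ has a tame $\bN$-cover at every tame scale.
\end{Definition}

A tamely full sum remains so if terms are added or replaced by finer partitions. If $\cP$ is a bounded family, then the one-term sum $\cP$ is tamely full.

The next lemma is the usual metrization of a countably generated coarse structure (see \cite{Roe}).

\begin{Lemma}\label{LemMetric}
Given a tame scale $E$ and finitely many tamely full sums, there is a metric $\delta\le\lceil d\,\rceil$ on $X$ such that $E\subset\{\delta\le1\}$, each relation $\{\delta\le r\}$ is a tame scale, and the given sums are full in $(X,\delta)$.
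\end{Lemma}

\begin{proof}
Put $E_1=E\cup\{d\le1\}$. Given $E_i$, choose a tame cover at scale $E_i$ for each of the sums. Let $E_{i+1}$ be a tame scale containing their meshes, $E_i\circ E_i$, and $\{d\le i+1\}$. For $x\ne y$ put $\delta(x,y)=\inf\{i\mid(x,y)\in E_i\}$. The triangle inequality follows from $\delta(x,z)\le\max\{\delta(x,y),\delta(y,z)\}+1$.
\end{proof}

\begin{Corollary}\label{CorReduction}
Theorem \ref{ThmReduction} holds with ``tamely full'' in place of ``full''.
\end{Corollary}

\begin{proof}
Given $E$, choose $\delta$ for the two sums in the hypothesis and apply Theorem \ref{ThmReduction} to $(X,\delta)$. The resulting cover at scale $1$ is a tame cover at scale $E$.
\end{proof}

At a fixed cost, it is enough to consider constant scales.

\begin{Lemma}\label{LemGlue}
Suppose that for each integer $r\ge1$ there is a tame function $u_r$ such that every set $\{u_r\le j\}$, $j\ge1$, has a tame $\bN$-cover at scale $r$. Then $16\bN$ is tamely full.
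\end{Lemma}

\begin{proof}
Let $E$ be a tame scale. Apply Lemma \ref{LemShells} to $E$ and $u_E$ to obtain $g_1$. Apply it to $E$ and the tame function $x\mapsto u_{g_1(x)}(x)$ to obtain $g_2$. Together the two partitions divide $X$ into at most $16$ classes. An $E$-chain inside one class lies in one of the sets
$$X_{r,j}=\{g_1=r,\ g_2=j\}\subset\{u_r\le j\},$$
and there it is an $r$-chain because $u_E\le g_1$.

Choose a tame $\bN$-cover of $X_{r,j}$ at scale $r$ by subsets $A^1_{r,j},\dots,A^m_{r,j}$ of $X_{r,j}$, with mesh $E_{r,j}$. Intersect each of the $m$ sets $\bigcup_{r,j}A^i_{r,j}$ with each class. The function equal to $u_{E_{r,j}}$ on $X_{r,j}$ is tame, by Corollary \ref{CorTame} applied with $u=\max(g_1,g_2)$. So $\bigcup_{r,j}E_{r,j}\cap(X_{r,j}\times X_{r,j})$ is a tame scale, and it is a mesh for the resulting cover.
\end{proof}

\begin{Proposition}\label{PropDiscard}
If $c,n\ge1$ and $c\cP+n\cX$ is tamely full, then $16c\cP$ is tamely full.
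\end{Proposition}

\begin{proof}
Choose $\delta$ for this sum by Lemma \ref{LemMetric}, and fix an integer $r\ge1$. Start with $r_1=r$. For $\ell\ge1$ write $X=V_\ell\cup\Omega_\ell$, where $V_\ell$ has a $c\cP$-cover and $\Omega_\ell$ has an $n\cX$-cover in $(X,\delta)$, both at scale $r_\ell$ with mesh $D_\ell\ge r_\ell$. Then put $r_{\ell+1}=6D_\ell$.

We claim that $W_j=\Omega_1\cap\dots\cap\Omega_j$ is a negligible sequence. The spaces $(W_j,\min(\delta,j))$ form a family of asymptotic dimension less than $n$. Indeed, given $R$, choose $\ell$ with $r_\ell\ge R$ and use the cover of $\Omega_\ell$ for $j>\max(\ell,R)$. The other spaces form a bounded family. The identity maps $(W_j,\min(d,j))\to(W_j,\min(\delta,j))$ form a bornologous map of families. The preimage of a set of diameter at most $R$ either has $j\le R$ or has $\delta$-diameter at most $R$. The claim follows from Lemma \ref{LemFibers} and Theorem \ref{ThmKNR}.

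Let $u_r(x)$ be the least $j\ge1$ such that $x\notin W_j$ or the member of $\cX$ containing $x$ has diameter at most $j$. This function is bounded on each member and $\{u_r>j\}\subset W_j$, so it is tame. The set $\{u_r\le j\}$ consists of the members of diameter at most $j$ and of a subset of $V_1\cup\dots\cup V_j$ lying in the other members. By Lemma \ref{LemUnion}, applied in $(X,\delta_\cP)$, it has a tame $c\cP$-cover at scale $r$. Now use Lemma \ref{LemGlue}.
\end{proof}

\section{Spaces of finite depth}\label{SecDepth}

Until Theorem \ref{ThmMain} we keep the notation of Section \ref{SecTame}. Suppose a partition $\cQ$ has depth at most $J+1$ as a metric family. By Observation \ref{ObsDepth}(1) the pieces of its decompositions can be made disjoint. So there is $k$, and for each integer $r\ge1$ there is a refinement $\cQ_r$ of $\cQ$ of depth at most $J$, such that each member of $\cQ$ is the union of $k$ subfamilies of $\cQ_r$ that are $r$-disjoint. We call $(\cQ_r)$ a \textbf{decomposition} of $\cQ$ of width $k$. For a sum $\bM$, let $\bM\wedge\cQ_r$ be the sum of the common refinements of its terms with $\cQ_r$.

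\begin{Lemma}\label{LemStep}
Suppose $(\cQ_r)$ is a decomposition of $\cQ$ of width $k$ and all terms of $\bM$ refine $\cQ$. If $\bM\wedge\cQ_r+\bN$ is tamely full for each $r$, then $16k\bM+16\bN$ is tamely full.
\end{Lemma}

\begin{proof}
For each $r$ write $X=X_1\cup\dots\cup X_k$ so that every $r$-chain in $X_i\cap Q$, where $Q\in\cQ$, stays in one member of $\cQ_r$. Take a tame $(\bM\wedge\cQ_r+\bN)$-cover of $X$ at scale $r$ and intersect the sets belonging to $\bM\wedge\cQ_r$ with each $X_i$. The result is a tame $(k\bM+\bN)$-cover at scale $r$. Apply Lemma \ref{LemGlue} with $u_r=0$.
\end{proof}

The point of the next statement is that its constant depends neither on $n$ nor on the widths of the decompositions.

\begin{Proposition}\label{PropTransfer}
For each $J\ge0$ there is $c_J\ge2$ with the following property. If $\cQ$ has depth at most $J$, $\cP$ refines $\cQ$, and $n\cP+\bN$ is tamely full, where $n\ge1$, then
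$$c_J\cP+n\cQ+c_J\bN$$
is tamely full.
\end{Proposition}

\begin{proof}
For $J=0$ the sum $\cQ$ is tamely full, so $c_0=2$ works. Assume that $c_J$ exists and put $a=16c_J$. Let $\cQ$ have depth at most $J+1$, with a decomposition $(\cQ_r)$ of width $k$.

\textbf{Step 1:} A bound that depends on $k$. We claim that for every refinement $\cS$ of $\cQ$, every $m\ge1$, and every sum $\bN'$,
\begin{equation}\label{EqWeak}
m\cS+\bN'\ \text{tamely full}\quad\Longrightarrow\quad ka\cS+16km\cQ+a\bN'\ \text{tamely full}.
\end{equation}
Indeed, $m(\cS\wedge\cQ_r)+\bN'$ is tamely full. By the choice of $c_J$, so is $(c_J\cS+m\cQ)\wedge\cQ_r+c_J\bN'$. Now apply Lemma \ref{LemStep}.

\textbf{Step 2:} Removing the dependence on $k$. Let $\cP$, $n$, and $\bN$ be as in the statement, and put $b_i=2(16a)^i$. We prove by induction on $i$ that
\begin{equation}\label{EqSwap}
ka\cS+n\cQ+b_i\cP+b_i\bN
\end{equation}
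is tamely full for every refinement $\cS$ of $\cQ$ of depth at most $i$. For $i=0$ the sum $\cS$ is itself tamely full. Suppose $\cS$ has depth at most $i+1$, with a decomposition $(\cS_r)$. The inductive assumption for the partitions $\cS_r$ and Lemma \ref{LemStep} show that
$$m\cS+16n\cQ+16b_i\cP+16b_i\bN$$
is tamely full for some $m$. By \eqref{EqWeak}, with $\bN'$ the sum of the last three terms,
$$ka\cS+t\cQ+b_{i+1}\cP+b_{i+1}\bN$$
is tamely full for some $t$. The sum $n\cP+(ka\cS+b_{i+1}\bN)$ is tamely full as well, since it contains $n\cP+\bN$. So Corollary \ref{CorReduction} allows us to replace $t$ by $n$. That completes the induction.

Take $\cS=\cQ$ and $i=J+1$ in \eqref{EqSwap}, and use Corollary \ref{CorReduction} once more to lower the coefficient of $\cQ$ from $ka+n$ to $n$. Thus $c_{J+1}=b_{J+1}$ works.
\end{proof}

\begin{Theorem}\label{ThmMain}
Every metric family of finite depth has regular FDC. In particular, it has FDC.
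\end{Theorem}

\begin{proof}
Map each member of the family to the real line by the distance from a base point. Preimages of bounded sets have finite diameter. By Theorem \ref{ThmKNR}(3) and Observation \ref{ObsDepth}(1) we may therefore assume that our family $\cX$ is as in Section \ref{SecTame}. Let $J$ be its depth and put $c=c_J$.

We show by induction on depth that $16c\cP$ is tamely full for every refinement $\cP$ of $\cX$. This is clear for depth $0$. Suppose it holds for all partitions $\cP_r$ in a decomposition of $\cP$. By Lemma \ref{LemStep} the sum $n\cP$ is tamely full for some $n$. By Proposition \ref{PropTransfer}, with $\cQ=\cX$ and empty $\bN$, so is $c\cP+n\cX$. By Proposition \ref{PropDiscard} so is $16c\cP$.

In particular, $16c\cX$ is tamely full. Choose $\delta$ for this sum by Lemma \ref{LemMetric}. The members of $\cX$ with the metric $\delta$ form a family of finite asymptotic dimension, and the identity from $\cX$ to that family is bornologous. By Lemma \ref{LemFibers} the preimage of every bounded family has regular FDC. Hence so does $\cX$.
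\end{proof}

The induction in the last proof could run over all ordinals. Finite depth is needed only for the existence of the constant $c$. So a positive answer to the following question would show that weak FDC, FDC, and regular FDC coincide.

\begin{Question}
Suppose $\cX$ is as in Section \ref{SecTame} and has weak FDC. Is there $c$ such that $c\cP+n\cX$ is tamely full whenever $n\cP$ is?
\end{Question}

\section{Weak hyperbolic dimension}

Hyperbolic dimension was introduced by Buyalo and Schroeder \cite{BS}. It is an upper bound for the following variant, which is due to Cappadocia \cite{Cap}.

\begin{Definition}[see \cite{NR1}]
A subset $U$ of a metric space $X$ is \textbf{$(N,R)$-large scale doubling} if for each $s\ge R$ its intersection with any ball of radius $2s$ can be covered by $N$ balls of radius $s$. The \textbf{weak hyperbolic dimension} of $X$ is at most $n$ if for each $r>0$ there are $N$, $R$, and a cover of $X$ by $(N,R)$-large scale doubling sets such that each ball of radius $r$ meets at most $n+1$ of them.
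\end{Definition}

\begin{Theorem}[Nicas--Rosenthal {\cite[Section 4]{NR1}}]\label{ThmNR}
A metric space of weak hyperbolic dimension at most $n$ decomposes with width $n+1$ over the class of families of finite asymptotic dimension.
\end{Theorem}

\begin{Corollary}\label{CorHyp}
Every metric space of finite weak hyperbolic dimension has regular FDC, and hence FDC.
\end{Corollary}

\begin{proof}
It has depth at most $2$ by Theorem \ref{ThmNR}, so Theorem \ref{ThmMain} applies.
\end{proof}

Depth $2$ also arises from group actions. Let $\mathcal F$ be a family of subgroups of a countable group $G$, which we equip with a proper left-invariant metric. Following Bartels \cite{Bar}, call an action of $G$ on a nonempty compact space $\Delta$ \textbf{finitely $\mathcal F$-amenable} if there is $k$ such that for each finite $S\subset G$ the space $G\times\Delta$, with the diagonal action, has an invariant open cover with these properties:
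\begin{enumerate}
\item each point lies in at most $k$ members;
\item each member has its stabilizer in $\mathcal F$ and is disjoint from its other translates;
\item each set $S\times\{z\}$ lies in a member.
\end{enumerate}
For the groups in the next corollary, weak FDC was proved in \cite{NR2}.

\begin{Corollary}
Suppose $G$ has a finitely $\mathcal F$-amenable action and each group in $\mathcal F$ has finite asymptotic dimension, with no common bound assumed. Then $G$ has regular FDC.
\end{Corollary}

\begin{proof}
Given $r$, take the cover for $S=B(1,2kr)$. By compactness there are members $U_1,\dots,U_p$ such that each $S\times\{z\}$ lies in one of them. Fix $z_0\in\Delta$. For $g\in G$ choose $i$ with $S\times\{g^{-1}z_0\}\subset U_i$, and put $h(g)=gU_i$. If $A\subset G$ has diameter at most $2kr$ and $a\in A$, then $(a,z_0)\in h(g)$ for all $g\in A$. So $h$ takes at most $k$ values on $A$. Each fiber of $h$ lies in a union of $p$ left cosets of the stabilizers of $U_1,\dots,U_p$, and such unions form a family of finite asymptotic dimension. By Lemma \ref{LemMult} and Observation \ref{ObsDepth}(1) the group $G$ has depth at most $2$.
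\end{proof}

\section{Coarsely $n$-to-1 functions}

\begin{Definition}[Miyata--Virk \cite{MV}]
A bornologous function is \textbf{coarsely $n$-to-1} with control $C$ if the preimage of each set of diameter at most $r$ is a union of $n$ sets of diameter at most $C(r)$.
\end{Definition}

The next proposition follows the treatment of countable asymptotic dimension in \cite[Section 8]{DV}.

\begin{Proposition}\label{PropImage}
If $f\colon X\to Y$ is surjective and coarsely $n$-to-1, and $X$ has depth at most $J$, then $Y$ has depth at most $J$.
\end{Proposition}

\begin{proof}
We use induction on $J$, for families of such surjections with common controls. The case $J=0$ is clear. Suppose the domains decompose with width $k$ over families of smaller depth. Given $r$, take such a decomposition $\mathcal U$ at scale $C(2nkr)$. For each point $y$ of the image choose $h(y)\in\mathcal U$ containing a point of $f^{-1}(y)$. A set of diameter at most $C(2nkr)$ meets at most $k$ members of $\mathcal U$, so $h$ takes at most $nk$ values on each set of diameter at most $2nkr$. Lemma \ref{LemMult} gives a decomposition of the image of width $nk$ at scale $r$ whose pieces lie in the sets $B(f(U),nkr)$, $U\in\mathcal U$. They form a family of depth less than $J$, by the inductive assumption and Observation \ref{ObsDepth}(1).
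\end{proof}

\begin{Corollary}
Suppose a metric space $X$ has FDC with complexity less than $\omega^2$. Then $X$ has regular FDC, and so does its image under any coarsely $n$-to-1 function. In particular, $X/G$ has FDC for each finite group $G$ acting on $X$ by isometries.
\end{Corollary}

\begin{proof}
By Observation \ref{ObsDepth}(2) and Proposition \ref{PropImage}, the space $X$ and its images have finite depth. Apply Theorem \ref{ThmMain}. The projection $X\to X/G$ is coarsely $|G|$-to-1 \cite[Section 4]{DV}.
\end{proof}

\end{document}
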